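\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}

\title[Boundary Schauder estimates]{A short proof of the boundary Schauder estimates\\ for sub-Laplacians in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $C^{2,\alpha}$ estimate of Baldi, Citti and Cupini for the Dirichlet problem near non characteristic boundary points in a Carnot group. The only facts about the equation that we use are the maximum principle and interior regularity. A blow-up reduces the estimate to a Liouville theorem on a half space. This theorem has an elementary proof, since a difference along the boundary lowers the order of growth of a harmonic function by $1/\kappa$, where $\kappa$ is the step of the group. Neither a Poisson kernel nor the boundary regularity theorem of Kohn and Nirenberg is needed.
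\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Aim of this work}
Our purpose is to derive the boundary Schauder estimates for sub-Laplacians in Carnot groups directly from the interior ones.

For the Euclidean Laplacian this is done by reflecting across a hyperplane. A sub-Laplacian does not in general commute with such a reflection, and the known proofs replace it by substantial machinery: either the construction of boundary integral operators, or a compactness argument which rests on the regularity theory of Kohn and Nirenberg. However, a vertical half space still has symmetries, namely the left translations by the points of its boundary. We show that these symmetries and one barrier are enough.

\subsection{Carnot groups}
Let $\G$ be a Carnot group of dimension $n$ and step $\kappa$, with Lie algebra
\[
\g=V^1\oplus\cdots\oplus V^\kappa,\qquad [V^1,V^j]=V^{j+1},\qquad V^{\kappa+1}=\{0\},
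\]
and homogeneous dimension $Q=\sum_j j\dim V^j$. We fix a scalar product on $V^1$ and an orthonormal basis $X_1,\dots,X_m$ of $V^1$, regarded as left invariant vector fields. We write $\nabla=(X_1,\dots,X_m)$ and denote by $d$ the Carnot--Carath\'eodory distance. The H\"older spaces $C^{k,\alpha}$ are those defined by $\nabla$ and $d$, and $0<\alpha<1$ throughout. We consider the operators
\begin{equation}\label{op}
\Delta_0=\sum_{i=1}^m X_i^2,\qquad \Delta=\Delta_0+\sum_{i=1}^m b_iX_i,
\end{equation}
where the $b_i$ are smooth functions. Their interior theory is classical, and is due to H\"ormander \cite{H}, Folland \cite{F}, and Rothschild and Stein \cite{RS}; see also Xu \cite{Xu} and Bramanti and Brandolini \cite{BB}.

\subsection{Schauder estimates at the boundary}
Let $M$ be a smooth hypersurface. We identify $T_zM$ with a subspace of $\g$ by left translation, and set $\hat V^1_z=V^1\cap T_zM$. The point $z$ is \emph{non characteristic} if $\hat V^1_z\ne V^1$. The geometric assumption of Baldi, Citti and Cupini \cite{BCC} is that, at the non characteristic points considered, $\hat V^1_z$ generates the tangent algebra of $M$:
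\begin{equation}\label{assumption}
\mathrm{Lie}(\hat V^1_z)=\hat V^1_z\oplus V^2\oplus\cdots\oplus V^\kappa .
\end{equation}
Equivalently, a local frame $\hat X_2,\dots,\hat X_m$ of $\hat V^1$ satisfies H\"ormander's condition on $M$ with homogeneous dimension $Q-1$ (Lemma \ref{brackets}). In \cite{BCC} the assumption is written $\mathrm{Lie}(\hat V^1)=TM$, and it is used in the form just given, see \cite[Section 4.1]{BCC}. The condition on the homogeneous dimension cannot be dropped (Example \ref{martinet}). The fields $\hat X_i$ define a control distance $\hat d$ and H\"older spaces $\hat C^{k,\alpha}$ on $M$. We prove the following result, which contains \cite[Theorem 1.1]{BCC}.

\begin{theorem}\label{main}
Let $D\subset\G$ be a smooth bounded domain, and let $V$ be an open set such that every point of $\p D\cap V$ is non characteristic and satisfies \eqref{assumption}. Let $f\in C^\alpha(\bar D)$ and $g\in C(\p D)\cap \hat C^{2,\alpha}(\p D\cap V)$, and let $u\in C(\bar D)$ solve
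\[
\Delta u=f\ \text{ in }D,\qquad u=g\ \text{ on }\p D .
\]
Then for every $\varphi\in C_0^\infty(V)$ we have $\varphi u\in C^{2,\alpha}(\bar D\cap V)$ and
\[
\|\varphi u\|_{C^{2,\alpha}(\bar D\cap V)}\le C\Big(\sup_{\p D}|g|+\|g\|_{\hat C^{2,\alpha}(\p D\cap V)}+\|f\|_{C^\alpha(\bar D)}\Big),
\]
where $C$ does not depend on $u$, $f$, $g$.
\end{theorem}

Smoothness at non characteristic points for smooth data was proved by Kohn and Nirenberg \cite{KN}; see Street \cite{St} for a recent generalization. Jerison obtained the Schauder estimates in the Heisenberg group \cite{J1} and showed that they can fail at characteristic points \cite{J2}. The proof in \cite{BCC} builds a Poisson kernel by means of a Riemannian approximation, heat kernel bounds and several parametrix constructions. Citti, Giovannardi and Sire \cite{CGS} treat H-type groups with the double layer potential.

The work closest to ours is that of Banerjee, Garofalo and Munive \cite{BGM1,BGM2}. They prove estimates of every order by Caffarelli's compactness method \cite{Ca}, for boundary data given as functions on $\bar D$ and without assuming \eqref{assumption}. They also allow variable leading coefficients and less regular boundaries, which we do not consider. Their argument uses \cite{KN} to control the limit problem. It also needs a Lipschitz estimate up to the curved boundary, and a correction of the approximating polynomials obtained by solving a linear system. The proof below avoids these three steps.

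Assumption \eqref{assumption} serves only to give a Taylor expansion of $g$, and the estimate itself holds without it. For a smooth function $p$, let $\|p\|_*$ be its Euclidean $C^3$ norm on a fixed Euclidean ball containing $\bar D$.

\begin{theorem}\label{local}
Let $U$ be an open neighborhood of a non characteristic point $\bar x\in\p D$, and let $u\in C(\bar D\cap U)$ solve $\Delta u=f$ in $D\cap U$, with $\sup|u|+\|f\|_{C^\alpha(D\cap U)}\le A$. Suppose that for each $z\in\p D\cap U$ there is a smooth function $p_z$ such that
\begin{equation}\label{taylor}
\|p_z\|_*\le A,\qquad |u-p_z|\le A\,d(z,\cdot)^{2+\alpha}\ \text{ on }\p D\cap U .
\end{equation}
Then $\|u\|_{C^{2,\alpha}(D\cap B(\bar x,\e))}\le CA$, with $\e>0$ and $C$ independent of $u$, $f$, $A$.
\end{theorem}

Theorem \ref{local} is in turn a consequence of a Liouville theorem. Let $\xi(x)\in\R^m$ be the vector of the horizontal coordinates of $x$, and let $\|x\|=d(0,x)$.

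\begin{theorem}\label{liouville}
Let $\nu\in\R^m$ be a unit vector and $H=\{\nu\cdot\xi>0\}$. Suppose that $v\in C(\bar H)$ satisfies $\Delta_0v=0$ in $H$, $v=0$ on $\p H$, and $|v(x)|\le C(1+\|x\|)^s$ for some $s<3$. Then
\[
v=(\nu\cdot\xi)(\lambda+\mu\cdot\xi)\qquad\text{for some }\lambda\in\R,\ \mu\in\R^m,\ \mu\perp\nu .
\]
\end{theorem}

This statement could be deduced from \cite{KN} by scaling. The point is that it has a short direct proof.

\subsection{Structure of the paper and sketch of the proofs}
Section \ref{s:known} lists the notation and the results that we quote.

In Section \ref{s:plane} we prove Theorem \ref{liouville}. A barrier and the interior estimates show that $v$ has Lipschitz constant $O(R^{s-1})$ in the ball of radius $R$. Left translation by a point $h\in\p H$ preserves the problem, and moves the points of that ball by only $O(R^{1-1/\kappa})$. So $v(h\,\cdot)-v$ is a solution with growth of order $s-1/\kappa$. After $2\kappa$ differences the growth is sublinear, and then the barrier forces the solution to vanish. It follows that $v$ is a polynomial. Tangential differences are used to prove Liouville theorems on Euclidean half spaces by Ros-Oton and Serra \cite{ROS}. Iterated left differences are a standard tool for harmonic functions on nilpotent groups, see for instance \cite{MPTY}.

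In Section \ref{s:surface} we obtain, by blow-up, an expansion of order $2+\alpha$ at each point of a curved boundary. The reduction of Schauder estimates to a Liouville theorem is due to Simon \cite{Si}, and the use of best approximations at every scale follows \cite{ROS}. As in De Silva and Savin \cite{DS} and in \cite{BGM2}, the approximating functions are products of a defining function $\rho$ and a polynomial. We normalize $\rho$ so that $\Delta\rho=0$ on the boundary, and then these products need no correction.

In Section \ref{s:schauder} we combine the expansions with the interior estimates in the usual way (compare \cite{BGM2}) to get Theorem \ref{local}. We then check \eqref{taylor} for data in $\hat C^{2,\alpha}$, which gives Theorem \ref{main}.

\section{Notations and known results}\label{s:known}

\subsection{The subriemannian structure}
We complete $X_1,\dots,X_m$ to a basis $X_1,\dots,X_n$ adapted to the layers, and identify $\G$ with $\R^n$ by exponential coordinates. Thus $\xi(x)=(x_1,\dots,x_m)$. The dilations are denoted by $\delta_r$, the Euclidean norm by $|\cdot|$, the $d$-balls by $B(x,r)$, and $B_r=B(0,r)$. The following facts can be found in \cite{BLU}. The distance $d$ is geodesic, left invariant and homogeneous of degree one. We have $X_ix_j=\delta_{ij}$ for $i,j\le m$. The map $\xi$ is a homomorphism onto $(\R^m,+)$, and sends $B(x,r)$ onto the Euclidean ball with center $\xi(x)$ and radius $r$. On bounded sets
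\begin{equation}\label{euclid}
|x-y|\le C\,d(x,y),\qquad \|x\|\le C|x|^{1/\kappa}.
\end{equation}

We write $Ju=(u,X_iu,X_iX_ju)_{i,j\le m}$ and
\[
[u]_{\alpha,\Omega}=\sup_{x\ne y\in\Omega}\frac{|u(x)-u(y)|}{d(x,y)^\alpha},\qquad
\|u\|_{C^{2,\alpha}(\Omega)}=\sup_\Omega|Ju|+[Ju]_{\alpha,\Omega}.
\]
H\"older functions are extended by continuity to the closure of their domain. By \eqref{euclid}, if $p$ is smooth then $Jp$ and $\Delta p$ are bounded and $d$-Lipschitz on $\bar D$, with constants $C\|p\|_*$. The spaces $\hat C^{2,\alpha}$ are defined in the same way from $\hat X_i$ and $\hat d$; a change of frame gives locally equivalent norms.

We use two elementary properties of a continuous function with continuous derivatives along a family of vector fields (see \cite{BBbook}). These derivatives agree with the distributional ones, and the function satisfies the mean value inequality for the control distance of the family. We also need the following comparison of distances, for the boundary datum only.

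\begin{theorem}[Nagel, Stein and Wainger {\cite[Theorem 4]{NSW}}]\label{nsw}
Let $\hat d$ be the control distance of a family of smooth vector fields on a manifold, whose commutators $\hat X_I$ of length $|I|\le\kappa$ span the tangent space at each point. If a curve $\sigma$ in a fixed compact set satisfies $\sigma'=\sum_{|I|\le\kappa}a_I(t)\hat X_I(\sigma)$ on $[0,1]$, with $|a_I|\le\delta^{|I|}$ and $\delta$ small, then $\hat d(\sigma(0),\sigma(1))\le C\delta$.
\end{theorem}

\subsection{Interior estimates and the maximum principle}
Equations are understood in the sense of distributions.

\begin{theorem}[{\cite{H,F,RS,Xu,BB}}]\label{interior}
Let $L=\Delta_0+\sum\beta_iX_i$, with $\beta_i$ smooth and $\|\beta_i\|_{C^\alpha(B_1)}\le\Lambda$. If $u$ is bounded and continuous in $B_1$ and $Lu\in C^\alpha(B_1)$, then $u\in C^{2,\alpha}(B_{1/2})$ and
\[
\|u\|_{C^{2,\alpha}(B_{1/2})}\le C(\G,\alpha,\Lambda)\Big(\sup_{B_1}|u|+\|Lu\|_{C^\alpha(B_1)}\Big).
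\]
If $Lu$ is smooth, so is $u$.
\end{theorem}

By translation and dilation, for $B=B(x,r)\subset D$, $B'=B(x,r/2)$ and any product $X^I$ of $k\le2$ of the fields $X_1,\dots,X_m$,
\begin{equation}\label{scaled}
\sup_{B'}|X^Iu|+r^\alpha[X^Iu]_{\alpha,B'}\le \frac C{r^k}\Big(\sup_B|u|+r^2\sup_B|\Delta u|+r^{2+\alpha}[\Delta u]_{\alpha,B}\Big).
\end{equation}
For $\Delta_0$ the same inequality holds on every ball of $\G$.

If $Jw$ is continuous and $Lw<0$, then $w$ has no interior minimum, since at such a point $X_iw=0$ and $X_i^2w\ge0$. This is the only maximum principle that we need. For $\gamma$ large we have $\Delta e^{\gamma x_1}\ge c>0$ on $\bar D$, so comparison with this function gives, for $u\in C(\bar D)$ with $\Delta u\in C^\alpha(\bar D)$,
\begin{equation}\label{sup}
\sup_D|u|\le\sup_{\p D}|u|+C\sup_D|\Delta u| .
\end{equation}

\section{A Liouville theorem on a half space}\label{s:plane}

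\subsection{A barrier}
The next lemma will be applied to both flat and curved boundaries.

\begin{lemma}\label{barrier}
Let $L=\Delta_0+\sum\beta_iX_i$ and let $\rho$ be a smooth function such that
\begin{equation}\label{flat}
|\beta_i|\le1,\qquad|\rho|\le4,\qquad|\nabla\rho|\ge\tfrac12,\qquad|L\rho|\le\tfrac1{32}\qquad\text{in }B_2 .
\end{equation}
Let $\Omega=B_2\cap\{\rho>0\}$, and let $v\in C(\bar\Omega)$ with $Jv$ continuous in $\Omega$. Then
\[
|v|\le C(\G)\Big(\sup_\Omega|v|+\sup_\Omega|Lv|\Big)\rho+\sup_{\p\Omega\cap\{\rho=0\}}|v|\qquad\text{in }\Omega\cap B_1 .
\]
\end{lemma}

\begin{proof}
Call $A$ the quantity in parentheses and $S$ the last supremum. We may assume $0<A<\infty$. The function $\psi=\rho(8-\rho)$ satisfies, in $\Omega$,
\[
0\le\psi\le8\rho,\qquad L\psi=(8-2\rho)L\rho-2|\nabla\rho|^2\le-\tfrac14 .
\]
Fix a smooth $\eta\ge0$ equal to $0$ on $B_1$ and to $1$ on $\p B_2$. For $C=C(\G)$ large, $w=S+A(\eta+C\psi)$ satisfies $Lw\le-2A$ in $\Omega$ and $w\ge|v|$ on $\p\Omega$. Since $L(w\pm v)<0$, we get $|v|\le w$ in $\Omega$.
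\end{proof}

\subsection{Differences along the boundary}
An orthogonal change of the basis of $V^1$ does not affect $\Delta_0$, so we may take $H=\{x_1>0\}$. For $s\ge0$, let $\cH_s$ be the space of $v\in C(\bar H)$ such that $\Delta_0v=0$ in $H$, $v=0$ on $\p H$, and $|v|\le C(1+\|x\|)^s$ for some $C$. These functions are smooth in $H$. For $h\in\p H$ we set
\[
D_hv(x)=v(hx)-v(x).
\]

\begin{lemma}\label{differences}
If $s<1$, then $\cH_s=\{0\}$. If $s\ge1/\kappa$ and $h\in\p H$, then $D_h$ maps $\cH_s$ into $\cH_{s-1/\kappa}$.
\end{lemma}

\begin{proof}
Let $v\in\cH_s$ and $R\ge1$. The constants below may depend on $v$ and $h$, but not on $R$. Lemma \ref{barrier}, applied to $v\circ\delta_R$ with $\rho=x_1$ and $L=\Delta_0$, gives
\begin{equation}\label{linear}
|v(x)|\le CR^{s-1}x_1\qquad\text{in }H\cap B_R .
\end{equation}
If $s<1$, we let $R\to\infty$ and obtain $v=0$.

For $x\in H\cap B_R$, the ball $B(x,x_1)$ lies in $H\cap B_{2R}$, and on it $|v|\le CR^{s-1}x_1$. By \eqref{scaled}, $|\nabla v(x)|\le CR^{s-1}$. It follows that
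\begin{equation}\label{lip}
|v(x)-v(y)|\le CR^{s-1}d(x,y)\qquad\text{for }x,y\in H\cap B_R .
\end{equation}
Indeed, a geodesic from $x$ to $y$ lies in $B_{3R}$. If it stays in $H$, we integrate the gradient along it. If it does not, then $x_1,y_1\le d(x,y)$ and we use \eqref{linear}.

Now let $x\in H\cap B_R$, and write $x=\delta_Ry$ with $y\in B_1$. In exponential coordinates, conjugation by $y$ is a linear map, bounded uniformly for $y\in B_1$. Since $|\delta_{1/R}h|\le|h|/R$, we deduce from \eqref{euclid} that
\begin{equation}\label{conj}
d(x,hx)=\|x^{-1}hx\|=R\,\|y^{-1}(\delta_{1/R}h)y\|\le CR^{1-1/\kappa}.
\end{equation}
By \eqref{lip} and \eqref{conj}, $|D_hv|\le CR^{s-1/\kappa}$ in $H\cap B_R$. Finally, left translation by $h$ preserves $x_1$ and commutes with $\Delta_0$. Hence $D_hv\in\cH_{s-1/\kappa}$.
\end{proof}

\subsection{Proof of Theorem \ref{liouville}}
We may assume $2\le s<3$. By Lemma \ref{differences},
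\begin{equation}\label{nil}
D_h^{2\kappa}v\in\cH_{s-2}=\{0\}\qquad\text{for every }h\in\p H .
\end{equation}
We use the coordinates $(t,y)=(t,y_2,\dots,y_n)$ defined by $x=\exp(\sum_{j\ge2}y_jX_j)\exp(tX_1)$. This change of variables is polynomial with polynomial inverse, and commutes with the dilations. Moreover $t=x_1$ and $X_1=\p_t$.

Fix $t>0$ and $y$. Taking $h=\exp(\e\sum y_jX_j)$ in \eqref{nil}, we see that the differences of order $2\kappa$ and step $\e$ of the smooth function $\tau\mapsto v(t,\tau y)$ vanish. Dividing by $\e^{2\kappa}$ and letting $\e\to0$, we find that this function is a polynomial of degree less than $2\kappa$. By Taylor's formula at $\tau=0$,
\[
v(t,y)=\sum_{|\beta|<2\kappa}c_\beta(t)\,y^\beta,\qquad c_\beta\in C^\infty(0,\infty).
\]
For $2\le i\le m$, the field $X_i$ annihilates $t$, has polynomial coefficients, and lowers homogeneous degrees by one. So $X_iy^\beta$ is a combination of monomials $t^ly^\gamma$ with $\deg y^\gamma<\deg y^\beta$, where $\deg$ is the homogeneous degree. The equation $\p_t^2v=-\sum_{i\ge2}X_i^2v$ therefore expresses each $c_\gamma''$ as a combination, with coefficients polynomial in $t$, of the $c_\beta$ with $\deg y^\beta>\deg y^\gamma$. By descending induction every $c_\gamma$ is a polynomial, and hence so is $v$.

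Since $v(\delta_rx)=O(r^s)$ as $r\to\infty$ for each $x\in H$, the homogeneous degree of $v$ is at most $2$. Since $v$ vanishes on $\{x_1=0\}$, it has the form $x_1(\lambda+\mu\cdot\xi)$. Finally $0=\Delta_0v=2\mu_1$. \qed

\section{Pointwise expansion on a smooth hypersurface}\label{s:surface}

\subsection{A normalized defining function}\label{ss:rho}
Let $\bar x\in\p D$ be non characteristic, and let $\rho_0$ be a smooth defining function near $\bar x$, positive in $D$. Then $\nabla\rho_0(\bar x)\neq0$, and near $\bar x$ we can set
\[
\rho_1=\rho_0/|\nabla\rho_0|,\qquad\rho=\rho_1-\tfrac12\rho_1^2\,\Delta\rho_1 .
\]
After shrinking the neighborhood $U$ of $\bar x$ and extending $\rho$ smoothly to $\G$, we have $D\cap U=\{\rho>0\}\cap U$, $M:=\p D\cap U=\{\rho=0\}\cap U$, and
\begin{equation}\label{normal}
|\nabla\rho|=1,\qquad\Delta\rho=0\qquad\text{on }M .
\end{equation}
Let $0<r_0<1$ be such that $B(\bar x,4r_0)\subset U$, and put $K=\p D\cap\overline{B(\bar x,r_0)}$. For $z\in K$ and $0<r\le r_0$ we define $\nu_z=\nabla\rho(z)$, $T_{z,r}(x)=z\,\delta_rx$ and
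\[
\rho_{z,r}=r^{-1}\rho\circ T_{z,r},\qquad\Delta_{z,r}=\Delta_0+r\sum_i(b_i\circ T_{z,r})X_i ,
\]
so that $\Delta_{z,r}(v\circ T_{z,r})=r^2(\Delta v)\circ T_{z,r}$. Since $\rho_{z,r}(0)=0$ and $\nabla\rho_{z,r}=(\nabla\rho)\circ T_{z,r}$, for every $R$ we have
\begin{equation}\label{converge}
|\rho_{z,r}-\nu_z\cdot\xi|+|\nabla\rho_{z,r}-\nu_z|+|\Delta_{z,r}\rho_{z,r}|\le C_R\,r\qquad\text{in }B_R,
\end{equation}
uniformly in $z$. We decrease $r_0$ so that every pair $(\Delta_{z,r},\rho_{z,r})$ satisfies \eqref{flat}, and $|\rho_{z,r}-\nu_z\cdot\xi|\le1/8$ in $B_2$. Identifying $\R^m$ with $V^1$, we then have
\begin{equation}\label{cork}
\rho\ge r/8\quad\text{on}\quad B\big(z\exp(r\nu_z/2),\,r/4\big)\subset D_r(z):=D\cap B(z,r).
\end{equation}

The approximating functions at $z\in K$ form the linear space
\[
\cQ_z=\big\{q=\rho\,\big(\lambda+\mu\cdot(\xi-\xi(z))\big):\ \lambda\in\R,\ \mu\in\R^m,\ \mu\perp\nu_z\big\}.
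\]
Each $q\in\cQ_z$ vanishes on $M$, and by \eqref{normal}
\begin{equation}\label{qharm}
\Delta q(z)=\lambda\Delta\rho(z)+2\mu\cdot\nu_z=0,\qquad\|q\|_*\le C(|\lambda|+|\mu|).
\end{equation}
On the ball in \eqref{cork}, the supremum of $|\lambda+\mu\cdot(\xi-\xi(z))|$ is $|\lambda|+r|\mu|/4$. Since also $\rho\le2r$ on $D_r(z)$, we obtain
\begin{equation}\label{qnorm}
C^{-1}\big(r|\lambda|+r^2|\mu|\big)\le\sup_{D_r(z)}|q|\le C\big(r|\lambda|+r^2|\mu|\big),\qquad 0<r\le r_0 .
\end{equation}

\subsection{The blow-up argument}

\begin{proposition}\label{pointwise}
Let $z\in K$, and let $v\in C(\bar D\cap U)$ satisfy
\[
|v|\le1,\qquad[\Delta v]_{\alpha,D\cap U}\le1,\qquad\Delta v(z)=0,\qquad|v|\le d(z,\cdot)^{2+\alpha}\ \text{ on }M .
\]
Then there is $q\in\cQ_z$ with $\|q\|_*\le C$ and $|v-q|\le C\,d(z,\cdot)^{2+\alpha}$ in $D_{r_0}(z)$. The constant $C$ does not depend on $z$ or $v$.
\end{proposition}

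\begin{proof}
Let $r_j=2^{-j}r_0$. Let $q_j\in\cQ_z$, with coefficients $(\lambda_j,\mu_j)$, be a best uniform approximation of $v$ on $D_{r_j}(z)$, and put
\[
e_j=r_j^{-2-\alpha}\sup_{D_{r_j}(z)}|v-q_j|\le r_j^{-2-\alpha}.
\]

\emph{Step 1: reduction to a bound on $e_j$.} Suppose that $\theta\ge1$ and $e_i\le\theta$ for all $i\le j$. For $i<j$ we have $|q_{i+1}-q_i|\le2\theta r_i^{2+\alpha}$ on $D_{r_{i+1}}(z)$, so by \eqref{qnorm}
\[
|\lambda_{i+1}-\lambda_i|\le C\theta r_i^{1+\alpha},\qquad|\mu_{i+1}-\mu_i|\le C\theta r_i^\alpha .
\]
Also $|q_0|\le2$ on $D_{r_0}(z)$. Summing the geometric series, we find $|\lambda_j|+|\mu_j|\le C\theta$, and $|q_j-q_i|\le C\theta r_i^{2+\alpha}$ on $D_{r_i}(z)$ for $i\le j$. Hence
\begin{equation}\label{growth}
\|q_j\|_*\le C\theta,\qquad\sup_{D_r(z)}|v-q_j|\le C\theta r^{2+\alpha}\quad\text{for }r_j\le r\le r_0 .
\end{equation}
If the $e_j$ are bounded by a constant independent of $j$, $z$ and $v$, then $(\lambda_j,\mu_j)$ converges, and the proposition follows from \eqref{growth} as $j\to\infty$.

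\emph{Step 2: rescaling.} Suppose that there is no such bound. Then for each $k\ge1$ there are $z_k\in K$, a function $v^k$ satisfying the hypotheses at $z_k$, and a first index $j=j_k$ such that $\theta_k:=e_{j_k}\ge k$. Thus \eqref{growth} holds with $\theta=\theta_k$ and $j=j_k$. Write $s_k=r_{j_k}$ and $q^k=q_{j_k}$. Since $k\le s_k^{-2-\alpha}$, we have $s_k\to0$. Let $T_k$, $\rho_k$, $\Delta_k$ be the objects of Section \ref{ss:rho} for $(z,r)=(z_k,s_k)$, and set
\[
w_k=\frac{(v^k-q^k)\circ T_k}{\theta_ks_k^{2+\alpha}}\qquad\text{on }\Omega_k=B_{r_0/s_k}\cap\{\rho_k>0\}.
\]
Since $q^k$ is a best approximation,
\begin{equation}\label{far}
\sup_{\Omega_k\cap B_1}|w_k-\rho_k(\lambda+\mu\cdot\xi)|\ge1\qquad\text{for all }\lambda\in\R,\ \mu\perp\nu_{z_k}.
\end{equation}
By \eqref{qharm} and \eqref{growth}, $\Delta q^k$ vanishes at $z_k$ and has Lipschitz constant at most $C\theta_k$. So, for $1\le R\le r_0/s_k$, on $\Omega_k\cap B_R$ we have
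\begin{equation}\label{bounds}
|w_k|\le CR^{2+\alpha},\qquad|\Delta_kw_k|\le\theta_k^{-1}R^\alpha+Cs_k^{1-\alpha}R,\qquad[\Delta_kw_k]_\alpha\le C .
\end{equation}
Moreover $|w_k|\le\theta_k^{-1}R^{2+\alpha}$ on $B_R\cap\{\rho_k=0\}$. For fixed $R$ and large $k$ we apply Lemma \ref{barrier} to $w_k\circ\delta_R$, with the pair $(\Delta_{z_k,Rs_k},\rho_{z_k,Rs_k})$. This gives
\begin{equation}\label{near}
|w_k|\le C_R\big(\rho_k+\theta_k^{-1}\big)\qquad\text{in }\Omega_k\cap B_R .
\end{equation}

\emph{Step 3: the limit.} Along a subsequence $\nu_{z_k}\to\nu$, and by \eqref{converge} $\rho_k\to\nu\cdot\xi$ locally uniformly. In particular each compact subset of $H=\{\nu\cdot\xi>0\}$ lies in $\Omega_k$ for large $k$. The first order coefficients of $\Delta_k$ tend to zero in $C^\alpha$ on bounded sets. By \eqref{bounds}, Theorem \ref{interior} and the Arzel\`a--Ascoli theorem, along a further subsequence $Jw_k\to Jw$ locally uniformly in $H$, where
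\[
\Delta_0w=0,\qquad|w|\le C(1+\|x\|)^{2+\alpha}.
\]
By \eqref{near}, $w$ vanishes continuously on $\p H$. Theorem \ref{liouville} now gives $w=(\nu\cdot\xi)(\lambda+\mu\cdot\xi)$ with $\mu\perp\nu$.

Let $\mu^k$ be the orthogonal projection of $\mu$ on $\nu_{z_k}^\perp$, so that $\mu^k\to\mu$. Consider $w_k-\rho_k(\lambda+\mu^k\cdot\xi)$ on $\Omega_k\cap B_1$, and fix $\tau>0$. Where $\rho_k\le\tau$, this function is bounded by $C(\tau+\theta_k^{-1})$, by \eqref{near}. Where $\rho_k>\tau$, it tends to zero uniformly, because for large $k$ these points lie in the compact set $\bar B_1\cap\{\nu\cdot\xi\ge\tau/2\}\subset H$. For $\tau$ small and $k$ large this contradicts \eqref{far}.
\end{proof}

\section{Schauder estimates at the boundary}\label{s:schauder}

\subsection{Proof of Theorem \ref{local}}
We may assume that $A=1$ and that $U$ is as in Section \ref{ss:rho}. For $z\in K$ let $c_z=\frac12(f(z)-\Delta p_z(z))$. Since $\Delta(\rho^2)(z)=2$, the function $u-p_z-c_z\rho^2$, divided by a fixed constant, satisfies the hypotheses of Proposition \ref{pointwise}. We obtain $q_z\in\cQ_z$ such that $P_z=p_z+c_z\rho^2+q_z$ has $\|P_z\|_*\le C$ and, in $D_{r_0}(z)$,
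\[
|u-P_z|\le C\,d(z,\cdot)^{2+\alpha},\qquad|\Delta(u-P_z)|\le C\,d(z,\cdot)^\alpha,\qquad[\Delta(u-P_z)]_\alpha\le C .
\]
By \eqref{scaled}, whenever $B(x,s)\subset D_{24s}(z)$ and $24s\le r_0$ we have
\begin{equation}\label{whitney}
|J(u-P_z)(x)|\le Cs^\alpha,\qquad[J(u-P_z)]_{\alpha,B(x,s/2)}\le C .
\end{equation}
Recall also that the functions $JP_z$ are bounded and Lipschitz, uniformly in $z$.

Let $\e=r_0/24$. For $x\in D_\e(\bar x)$ let $s_x=d(x,\p D)$, and let $z_x\in K$ be a nearest boundary point. Then \eqref{whitney} applies with $s=s_x$ and $z=z_x$. It gives $|Ju(x)|\le C$ and $[Ju]_{\alpha,B(x,s_x/2)}\le C$.

It remains to compare $Ju$ at points $x,y\in D_\e(\bar x)$ for which $R=d(x,y)\ge\frac12\max(s_x,s_y)$. In this case $d(z_x,z_y)\le5R$. By \eqref{cork}, the point $x'=z_x\exp(R\nu_{z_x}/2)$ satisfies
\[
B(x',R/4)\subset D_R(z_x)\subset D_{6R}(z_y).
\]
So \eqref{whitney} gives $|J(u-P_{z_x})|\le CR^\alpha$ at $x$ and at $x'$, and $|J(u-P_{z_y})|\le CR^\alpha$ at $y$ and at $x'$. Both $x$ and $y$ are within distance $4R$ of $x'$, and therefore
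\[
|Ju(x)-Ju(y)|\le|Ju(x)-Ju(x')|+|Ju(x')-Ju(y)|\le CR^\alpha .
\]
This proves the theorem. \qed

\subsection{The boundary datum}
We now work on $M$ near a non characteristic point $\bar x$, and choose the basis of $V^1$ so that $X_1\rho\ne0$ there. For a vector $Y$, let $\hat Y=Y-(Y\rho/X_1\rho)X_1$ be its projection on $TM$ along $X_1$. Then $\hat X_2,\dots,\hat X_m$ is a frame of $\hat V^1$. Put $W^j=V^1\oplus\cdots\oplus V^j$, and let $F^j_z$ be the span at $z$ of the commutators of length at most $j$ of this frame.

\begin{lemma}\label{brackets}
Condition \eqref{assumption} holds at $z$ if and only if $F^j_z=W^j\cap T_zM$ for all $j\ge1$. This is the case if and only if the homogeneous dimension $\sum_{j\ge0}(n-1-\dim F^j_z)$, where $F^0_z=\{0\}$, equals $Q-1$.
\end{lemma}

\begin{proof}
A commutator of length $j$ of the $\hat X_i$ is tangent to $M$ and is a section of $W^j$. By the Leibniz rule, its $V^j$ component at $z$ is the corresponding bracket in $\g$ of the vectors $\hat X_i(z)$. Thus $F^j_z\subset W^j\cap T_zM$, and the latter space has dimension $\dim W^j-1$. Equality holds for all $j$ exactly when, for each $j\ge2$, the brackets of length $j$ of $\hat V^1_z$ span $V^j$. This is \eqref{assumption}. The last assertion follows from $Q=n+\sum_{j\ge1}(n-\dim W^j)$.
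\end{proof}

\begin{lemma}\label{datum}
Assume \eqref{assumption} on $M$. Then $\bar x$ has a neighborhood $U'$ with the following property. For every $g\in\hat C^{2,\alpha}(M)$ and $z\in M\cap U'$ there is a polynomial $p_z$ such that
\[
\|p_z\|_*\le C\|g\|_{\hat C^{2,\alpha}(M)},\qquad|g-p_z|\le C\|g\|_{\hat C^{2,\alpha}(M)}\,d(z,\cdot)^{2+\alpha}\quad\text{on }M\cap U'.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{brackets}, near $\bar x$ each bundle $W^j\cap TM$ has a smooth frame made of commutators of length at most $j$.

\emph{Step 1: $\hat d\le Cd$ on $M$ near $\bar x$.} By the implicit function theorem there is a smooth function $\tau$ near $\bar x$, vanishing on $M$, such that $\pi(x)=x\exp(-\tau(x)X_1)\in M$. Let $\gamma:[0,1]\to\G$ be a geodesic of constant speed $\delta$ joining two points of $M$ close to $\bar x$. The curve $\sigma=\pi\circ\gamma$ joins the same points in $M$. The function $\tau\circ\gamma$ and its derivative are $O(\delta)$. Identifying velocities with elements of $\g$, we have
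\[
\sigma'=e^{\tau(\gamma)\,\mathrm{ad}X_1}\gamma'-(\tau\circ\gamma)'X_1=\sum_{j=1}^\kappa Y_j,\qquad Y_j\in V^j,\quad|Y_j|\le C\delta^j .
\]
Since $\sigma'$ is tangent to $M$, it also equals $\sum_j\hat Y_j$. Now $\hat Y_j\in W^j\cap TM$ is a combination of commutators of length at most $j$, with coefficients $O(\delta^j)$. Theorem \ref{nsw} gives $\hat d(\sigma(0),\sigma(1))\le C\delta$.

\emph{Step 2: choice of $p_z$.} Let $(E_l)$ be a frame of $W^2\cap TM$ consisting of the $\hat X_i$ and some of the commutators $[\hat X_i,\hat X_j]$. The functionals
\begin{equation}\label{jets}
p\mapsto p(z),\qquad p\mapsto E_lp(z),\qquad p\mapsto\hat X_i\hat X_jp(z)\quad(i\le j)
\end{equation}
are linearly independent on the polynomials of Euclidean degree at most two. Indeed, the vectors $E_l(z)$ are independent, and so are the symmetric products of the $\hat X_i(z)$. The functionals depend continuously on $z$. Hence there is such a polynomial $p_z$, with coefficients bounded by $C\|g\|_{\hat C^{2,\alpha}(M)}$, on which \eqref{jets} take the same values as on $g$.

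On $M$ we have $[\hat X_i,\hat X_j]=\sum_lc_{ij}^lE_l$, with smooth $c^l_{ij}$. This identity applies to $g$ in the sense of distributions, and then pointwise, since both sides are continuous. Therefore $h=g-p_z$ vanishes at $z$ together with all $\hat X_ih$ and $\hat X_i\hat X_jh$. In particular $|\hat X_i\hat X_jh|\le C\|g\|_{\hat C^{2,\alpha}(M)}\hat d(z,\cdot)^\alpha$. Two applications of the mean value inequality give $|h|\le C\|g\|_{\hat C^{2,\alpha}(M)}\hat d(z,\cdot)^{2+\alpha}$ near $\bar x$, and Step 1 completes the proof.
\end{proof}

The next example shows that H\"ormander's condition on $M$ alone cannot replace \eqref{assumption}.

\begin{example}\label{martinet}
Let $\G$ be the product of the first Heisenberg group with $\R$, with $X_1=\p_x$, $X_2=\p_y+x\p_t$, $X_3=\p_w$, and let $D=\{x>w^2\}$ near $0$. In the coordinates $(y,w,t)$ on $\p D$, the bundle $\hat V^1$ is spanned by $\p_y+w^2\p_t$ and $\p_w$. These fields satisfy H\"ormander's condition, but at $w=0$ a commutator of length three is needed. The function $g=(y^6+w^6+t^2)^{(2+\alpha)/6}$ is smooth away from $0$ and homogeneous of degree $2+\alpha$ for their dilations $(ry,rw,r^3t)$. Thus it is locally in $\hat C^{2,\alpha}$. On the other hand, a function $u\in C^{2,\alpha}(D)$ has $\p_tu=[X_1,X_2]u$ bounded, so its boundary values near $0$ are Lipschitz in $t$. Since $g(0,0,t)=|t|^{(2+\alpha)/3}$, no such $u$ agrees with $g$ on $\p D$ near $0$.
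\end{example}

\subsection{Proof of Theorem \ref{main}}
Let $A$ be the sum of the norms of the data in the statement. By \eqref{sup}, $\sup_D|u|\le CA$. Lemma \ref{datum} gives \eqref{taylor}, with constant $CA$, near each point of $\p D\cap V$. By Theorem \ref{local}, each such point is the center of a ball $B$ for which $\|u\|_{C^{2,\alpha}(D\cap B)}\le CA$. By \eqref{scaled}, the same holds for each point of $D$. These balls do not depend on the data, and finitely many of them cover the compact set $\bar D\cap\operatorname{supp}\varphi$. The Leibniz rule now gives $\|\varphi u\|_{C^{2,\alpha}(\bar D\cap V)}\le CA$. \qed

\begin{remark}
The continuity of $u$ on $\p D\setminus V$ was used only to obtain \eqref{sup}. So Theorem \ref{main} also holds for any generalized solution which satisfies \eqref{sup} with boundary datum $g$ and attains this datum continuously on $\p D\cap V$. This includes the Perron--Wiener solution, since non characteristic points are regular \cite{Bo}.
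\end{remark}

\end{document}
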